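# The Hu–Jolis–Tindel theorem on Wick–Riemann sums from one matrix exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Jolis and Tindel proved that the Skorohod integral of $\nabla f(x)$, for a multidimensional Gaussian process $x$ of arbitrarily low Hölder regularity, is the almost sure limit of higher-order Wick–Riemann sums. We give a short, self-contained proof. On each interval, the Wick sum is a truncated exponential series of two commuting matrices acting on the Taylor polynomial of $f$. The full exponential is a translation composed with a backward heat step, which produce the increment of $f$ and the Itô correction. The probabilistic tools are the Gaussian change of mean and first-order Gaussian integration by parts.

## 1. The theorem

Numbered references to [HJT] are to the arXiv version of January 2011.

Let $x=(x^1,\dots,x^d)$ be a continuous centred Gaussian process on $[0,T]$ with i.i.d. components and $x_0=0$. We work with the $\sigma$-field generated by $x$. Put
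$$R(u,w)=E[x^1_ux^1_w],\qquad R_u=R(u,u),\qquad R^*=\max_u R_u,$$
and exclude the trivial case $R^*=0$. Assume:

* **(H1)** $u\mapsto R_u$ is absolutely continuous.
* **(H2)** $u\mapsto R(u,w)$ is absolutely continuous for almost every $w$, and $\partial_uR\in L^1([0,T]^2)$.

**The Skorohod integral.** For $\varphi\in C_c^\infty((0,T);\mathbb R^d)$, set
$$x(\varphi)=-\int_0^T x_w\cdot\varphi'(w)\,dw,\qquad \mathbf A\varphi(u)=-\int_0^T\partial_uR(u,w)\,\varphi'(w)\,dw .$$
By (H2) and Fubini's theorem,
$$E[x_u\,x(\varphi)]=\int_0^u\mathbf A\varphi(w)\,dw. \tag{1}$$
A process $U\in L^2(\Omega\times[0,T];\mathbb R^d)$ has the (extended) *Skorohod integral* $\delta^\diamond(U)\in L^2(\Omega)$ if
$$E\big[\delta^\diamond(U)\,q(x(\varphi))\big]=\int_0^T E\big[q'(x(\varphi))\,U_u\big]\cdot\mathbf A\varphi(u)\,du \tag{2}$$
for every $\varphi$ and every polynomial $q$. This is Definition 5.6 of [HJT], where $q$ runs over the Hermite basis with $H_n'=H_{n-1}$. The variables $q(x(\varphi))$ span a dense subspace of $L^2(\Omega)$, so the integral is unique.

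**The sums.** Let $\diamond$ be the Wick product, recalled in Section 3. For $a<b$, put
$$W_k(a,b)=\frac1{k!}\sum_{i_1,\dots,i_k=1}^d\partial_{i_1\dots i_k}f(x_a)\diamond(x_b^{i_1}-x_a^{i_1})\diamond\cdots\diamond(x_b^{i_k}-x_a^{i_k}).$$

**Theorem.** *Assume (H1) and (H2). Suppose that the paths of $x$ are almost surely $\gamma$-Hölder, where $0<\gamma<1$, and let $N=\lfloor1/\gamma\rfloor$. Let $f\in C^{2N}(\mathbb R^d)$ satisfy*
$$|\partial^\alpha f(z)|\le Ce^{\lambda|z|^2}\quad(|\alpha|\le 2N),\qquad\text{with } 0<\lambda<\frac1{4R^*}. \tag{3}$$
*Then the Wick products in $W_1,\dots,W_N$ exist in $L^2(\Omega)$. For $0\le s<t\le T$, the process $\mathbf 1_{[s,t)}\nabla f(x)$ has a Skorohod integral, and almost surely*
$$\lim_{|\Pi|\to0}\ \sum_{[a,b]\in\Pi}\ \sum_{k=1}^N W_k(a,b)
= f(x_t)-f(x_s)-\frac12\int_s^t\Delta f(x_u)R_u'\,du
=\delta^\diamond\big(\mathbf 1_{[s,t)}\nabla f(x)\big), \tag{4}$$
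*where $\Pi$ runs over the partitions of $[s,t]$.*

Lemma 1 provides a version of $W_k(a,b)$ for all $a<b$ simultaneously. With this version, the limit holds on every $\gamma$-Hölder path, so the exceptional set does not depend on the partitions.

**Comparison of hypotheses.** This contains the main theorem of [HJT], Theorem 6.8, together with the existence of the integral.

* They assume that $R_u$ is continuous on $[0,T]$ and differentiable everywhere in $(0,T)$, with integrable derivative. This implies (H1).
* (H2) is their Hypothesis 5.1(2). They leave absolute continuity implicit and use it when they write $R(b,w)-R(a,w)=\int_a^b\partial_uR(u,w)\,du$. We use (H2) only through (1). No generality is lost, because (1) follows from the conclusion for linear $f$ and $q(z)=z$.
* They also assume that $x$ has a rough path lift, that $\mathbf A\varphi\in L^2$, and that $\lambda<1/(4dR^*)$. We do not need these stronger conditions.

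## 2. Previous work and what is new

First-order Wick–Riemann sums in dimension one were studied by Duncan, Hu and Pasik-Duncan [DHP] and by Nualart and Taqqu [NT]. For fractional Brownian motion, these works cover $H>1/2$ and $H>1/4$ respectively. The extended integral goes back to Cheridito and Nualart [CN].

The theorem in all dimensions and for all $\gamma$ is due to [HJT]. Among later works, the closest is that of Liu [L]. He assumes that the covariance has finite two-dimensional $\rho$-variation, and defines the Skorohod integral as the limit of the sums. He removes the rough path assumption and lowers the order of the sums to $\lfloor\rho\rfloor$, a refinement we do not address. His proof uses iterated divergences, Meyer's inequalities and two-dimensional controls.

Cass and Lim [CL] treat more general integrands in the range where a canonical Gaussian rough path exists. Bellingeri and Ferrucci [BF] treat non-Gaussian processes in the Young regime.

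**What is new is the proof of convergence** (Lemmas 1 and 2). We keep the Wick corrections inside a single operator exponential on a finite-dimensional space. The truncation error is then the tail of a matrix exponential series. The table shows what this replaces.

| Step | In [HJT] | Here |
|---|---|---|
| Existence and value of the Wick products | Iterated divergences, trigonometric approximation, closedness, and a formula with $2d$ summation indices (6.1, 6.2, 6.7, 7.1) | A first-order recursion (Lemma 1) |
| Convergence | Multi-index resummation, a case analysis, and the rough change of variables formula (4.5, 6.4, 6.8) | A matrix exponential and Taylor's theorem (Lemma 2) |
| Identification of the limit | $n$-fold integration by parts for smooth $f$, then mollification (5.12, 5.13) | The chain rule, directly for $f\in C^2$ (Lemma 3) |

The argument is the same in every dimension. It also gives an explicit one-step error bound and convergence in $L^2$.

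Several ingredients are known. The rule for Wick multiplication by one Gaussian variable is classical, as is the Hermite generating function behind (7). A scalar generating function and the identity $2c+v=R_b-R_a$ below both appear in [HJT]. Lemma 3 is the $S$-transform proof of Itô's formula, as used by Bender [B1, B2]. We include it in full so that no result of [HJT] is assumed.

## 3. Standard Gaussian facts

Let $\mathcal G$ be the closed linear span of the variables $x_u^i$. For $Z\in\mathcal G$, let $P^Z$ be the probability measure with density $\exp(Z-\frac12EZ^2)$, and write $E^Z$ for its expectation. We use three textbook facts; see [J].

**(G1) Change of mean.** Under $P^Z$, the family $\mathcal G$ is Gaussian with unchanged covariances, and $V\in\mathcal G$ has mean $E[VZ]$.

**(G2) Integration by parts.** Let $(V_0,V_1,\dots,V_n)$ be Gaussian, possibly degenerate or non-centred, and put $V=(V_1,\dots,V_n)$. If $g\in C^1$ and $g(V),\nabla g(V)\in L^2$, then
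$$\operatorname{Cov}(g(V),V_0)=\sum_{j=1}^n\operatorname{Cov}(V_j,V_0)\,E[\partial_jg(V)].$$

**(G3) Wick product.** If $F,G,W\in L^2$ and $E^ZW=E^ZF\cdot E^ZG$ for all $Z\in\mathcal G$, then $F\diamond G$ exists and equals $W$.

For the products used here, (G3) agrees with the chaos definition in [HJT]. Indeed, if $F=\sum_n I_n(f_n)$, then $E^{I_1(h)}F=\sum_n\langle f_n,h^{\otimes n}\rangle$. For $G=I_k(g)$, comparing homogeneous parts in $h$ shows that the chaos expansion of $W$ is $\sum_nI_{n+k}(f_n\hat\otimes g)$.

One bound settles all questions of integrability. Let $\xi$ be a standard Gaussian vector in $\mathbb R^d$, and fix $\mu\in(\lambda R^*,1/4)$. By (3),
$$|\partial^\alpha f(m+\sqrt\rho\,\xi)|\le C'e^{\mu|\xi|^2}\in L^{2+\varepsilon}\qquad(|\alpha|\le2N) \tag{5}$$
for some $\varepsilon>0$, uniformly for $\rho\in[0,R^*]$ and $m$ in a bounded set. By Hölder's inequality, the product of $\partial^\alpha f(x_u)$ with any polynomial in elements of $\mathcal G$ is therefore square integrable under $P$ and under every $P^Z$.

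## 4. Proof of the theorem

Fix $a<b$ and write
$$X=x_a,\qquad Y=x_b-x_a,\qquad c=E[X^1Y^1],\qquad v=E[(Y^1)^2],\qquad r=R_b-R_a .$$
Expanding $E[(X^1+Y^1)^2]$ gives
$$r=2c+v. \tag{6}$$

Let $\nabla$ and $\Delta$ act on a variable $z\in\mathbb R^d$. For a parameter $y\in\mathbb R^d$, consider the commuting operators
$$D_1=y\cdot\nabla-c\Delta,\qquad D_2=-\tfrac v2\Delta .$$
Define $P_k(y)$ by the formal power series
$$\Gamma=\exp(\theta D_1+\theta^2D_2)=\sum_{k\ge0}\theta^kP_k(y),
\qquad\text{that is,}\qquad
P_k(y)=\sum_{j+2l=k}\frac{D_1^jD_2^l}{j!\,l!}. \tag{7}$$
The differential operator $P_k(y)$ has order at most $2k$.

**Lemma 1.** *For $1\le k\le N$, the Wick products in $W_k(a,b)$ exist in $L^2$, and*
$$W_k(a,b)=(P_k(Y)f)(X).$$

*Proof.* Let $g(z,y)$ be a finite sum of terms $q(y)\,\partial^\alpha f(z)$, with $q$ a polynomial and $|\alpha|<2N$. By (G1), we can apply (G2) under $P^Z$ with $V=(X,Y)$ and $V_0=Y^i$. This gives
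$$E^Z[g(X,Y)]\,E^Z[Y^i]=E^Z[(L_ig)(X,Y)],\qquad L_i=y_i-c\,\partial_{z_i}-v\,\partial_{y_i}.$$
By (G3), $g(X,Y)\diamond Y^i=(L_ig)(X,Y)$.

Apply this rule $k$ times, starting from $g=\partial_{i_1\dots i_k}f$. Each application adds at most one derivative of $f$, so all $k$ applications are allowed. Summing over the indices, we obtain
$$k!\,W_k(a,b)=(L^kf)(X,Y),\qquad L=\sum_iL_i\partial_{z_i}=D_1-v\sum_i\partial_{z_i}\partial_{y_i}.$$

Differentiating the series (7) in the parameter $y_i$ gives $\partial_{y_i}\Gamma=\theta\,\partial_{z_i}\Gamma$. Hence
$$L\Gamma=(D_1-\theta v\Delta)\Gamma=(D_1+2\theta D_2)\Gamma=\partial_\theta\Gamma .$$
Comparing coefficients gives $L(P_kf)=(k+1)P_{k+1}f$ for $k<N$. Since $P_0f=f$, it follows that $L^kf=k!\,P_kf$. ∎

The next lemma is deterministic and is the heart of the proof.

**Lemma 2.** *Suppose that $|Y|,\,|c|,\,\sqrt v\le\eta\le1$. Let $M$ bound $|\partial^\alpha f|$, for $|\alpha|\le2N$, on the segment from $x_a$ to $x_b$. Then*
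$$\Big|\sum_{k=1}^NW_k(a,b)-\Big(f(x_b)-f(x_a)-\frac r2\,\Delta f(x_a)\Big)\Big|\le C_{d,N}\,M\,\big(\eta^{N+1}+\eta|r|\big). \tag{8}$$

*Proof.* Implied constants depend only on $d$ and $N$. Let $p$ be the Taylor polynomial of degree $2N$ of $z\mapsto f(X+z)$ at $0$. Its coefficients are $O(M)$. Since $P_k$ has order at most $2k$, Lemma 1 gives $W_k(a,b)=(P_k(Y)p)(0)$ for $1\le k\le N$.

Take $y=Y$. On the finite-dimensional space of polynomials of degree at most $2N$, the operators $D_1$ and $D_2$ are commuting matrices, of norms $O(\eta)$ and $O(\eta^2)$. Therefore
$$\sum_{k=0}^NP_k(Y)=\sum_{j+2l\le N}\frac{D_1^jD_2^l}{j!\,l!}=e^{D_1+D_2}+O(\eta^{N+1}), \tag{9}$$
because each omitted term has norm at most $\eta^{N+1}C^{j+l}/(j!\,l!)$.

By (6), we have $D_1+D_2=Y\cdot\nabla-\frac r2\Delta$ and $|r|\le3\eta$. Since $e^{Y\cdot\nabla}=I+O(\eta)$,
$$e^{D_1+D_2}=e^{Y\cdot\nabla}\Big(I-\frac r2\Delta+O(r^2)\Big)=e^{Y\cdot\nabla}-\frac r2\Delta+O(\eta|r|). \tag{10}$$

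Apply (9) and (10) to $p$ and evaluate at $0$. The term $k=0$ is $p(0)=f(x_a)$, and $\Delta p(0)=\Delta f(x_a)$. By Taylor's theorem,
$$(e^{Y\cdot\nabla}p)(0)=p(Y)=f(x_b)+O(M\eta^{2N}).$$
Since $2N\ge N+1$, this proves (8). ∎

### The first equality in (4)

Let $\|x\|_\gamma$ be the Hölder seminorm of the path. Choose a constant $K_0$ with $P(\|x\|_\gamma\le K_0)\ge\frac12$. If $v>0$, the density of $Y^1$ is at most $(2\pi v)^{-1/2}$, so
$$\tfrac12\le P\big(|Y^1|\le K_0(b-a)^\gamma\big)\le K_0(b-a)^\gamma/\sqrt v .$$
Together with the Cauchy–Schwarz inequality, this gives
$$\sqrt v\le2K_0(b-a)^\gamma,\qquad |c|\le\sqrt{R^*v}. \tag{11}$$

Now fix a $\gamma$-Hölder path. By (11), Lemma 2 applies on every sufficiently short interval with $\eta=K(b-a)^\gamma$, where $K$ depends on the path but not on the interval. One value of $M$ works for all intervals, because the convex hull of the path is bounded. Summing (8) over $\Pi$ and telescoping, we get
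$$\sum_{[a,b]\in\Pi}\sum_{k=1}^NW_k(a,b)=f(x_t)-f(x_s)-\frac12\sum_{[a,b]\in\Pi}\Delta f(x_a)(R_b-R_a)+\mathcal E_\Pi, \tag{12}$$
where
$$|\mathcal E_\Pi|\le C(\omega)\Big(T\,|\Pi|^{(N+1)\gamma-1}+|\Pi|^\gamma\int_0^T|R_u'|\,du\Big).$$
This error tends to $0$, since $(N+1)\gamma>1$. The remaining sum in (12) tends to $\int_s^t\Delta f(x_u)R'_u\,du$, by (H1) and the continuity of $u\mapsto\Delta f(x_u)$. ∎

### The second equality in (4)

**Lemma 3.** *The random variable*
$$J=f(x_t)-f(x_s)-\frac12\int_s^t\Delta f(x_u)R'_u\,du$$
*is the Skorohod integral of $\mathbf 1_{[s,t)}\nabla f(x)$.*

*Proof.* By (5), the variables $f(x_u)$, $\nabla f(x_u)$ and $\Delta f(x_u)$ are bounded in $L^2$, uniformly in $u$. So $J$ and the integrand are square integrable.

Put $\psi(\rho,m)=Ef(m+\sqrt\rho\,\xi)$. For $\rho>0$, differentiation under the expectation and (G2) give
$$\nabla_m\psi=E\nabla f(m+\sqrt\rho\,\xi),\qquad
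\partial_\rho\psi=\frac{E[\xi\cdot\nabla f(m+\sqrt\rho\,\xi)]}{2\sqrt\rho}=\frac12E\Delta f(m+\sqrt\rho\,\xi).$$
By (5), $\psi$ and these derivatives are continuous up to $\rho=0$. Thus $\psi$ is $C^1$ on $[0,R^*]\times\mathbb R^d$.

Let $Z=x(\varphi)$. By (G1) and (1), under $P^Z$ the vector $x_u$ has the law of $m_u+\sqrt{R_u}\,\xi$, where $m_u=\int_0^u\mathbf A\varphi$. Hence $E^Zf(x_u)=\psi(R_u,m_u)$. The chain rule along the absolutely continuous curve $(R_u,m_u)$ gives
$$E^ZJ=\int_s^tE^Z[\nabla f(x_u)]\cdot\mathbf A\varphi(u)\,du .$$
Replace $\varphi$ by $\theta\varphi$ and cancel the normalising constant of the density:
$$E[Je^{\theta Z}]=\theta\int_s^tE[e^{\theta Z}\nabla f(x_u)]\cdot\mathbf A\varphi(u)\,du\qquad(\theta\in\mathbb R).$$
Since $e^{|\theta Z|}\in L^2$ and $\mathbf A\varphi\in L^1$, both sides can be expanded in powers of $\theta$. The coefficient of $\theta^n$ gives (2) for $q(z)=z^n/n!$. By linearity, (2) holds for every polynomial. ∎

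This completes the proof of the theorem. Lemma 3 used only two derivatives of $f$ and no Hölder regularity, so it also proves the Itô–Skorohod formula [HJT, Theorem 5.13] in full.

## 5. Complements

**The Stratonovich integral.** Suppose, as in [HJT], that $x$ has a weakly geometric lift $(\mathbf x^k)_{k\le N}$. The rough integral $\int_s^t\nabla f(x)\cdot d\mathbf x$ is the limit of
$$\sum_{[a,b]\in\Pi}\sum_{k=1}^N\langle\nabla^kf(x_a),\mathbf x^k_{ab}\rangle .$$
The tensor $\nabla^kf$ is symmetric. By the shuffle relations, the symmetric part of $\mathbf x^k_{ab}$ is $(x_b-x_a)^{\otimes k}/k!$. Taylor's theorem then shows that the inner sum is $f(x_b)-f(x_a)+O((b-a)^{(N+1)\gamma})$. So the rough integral equals $f(x_t)-f(x_s)$, and (4) gives the conversion formula
$$\delta^\diamond\big(\mathbf 1_{[s,t)}\nabla f(x)\big)=\int_s^t\nabla f(x)\cdot d\mathbf x-\frac12\int_s^t\Delta f(x_u)R'_u\,du .$$

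**Convergence in $L^2$.** The limit in (4) also holds in $L^2(\Omega)$. The operators $D_1$ and $Y\cdot\nabla$ lower the degree of a polynomial by at least one, and $\Delta$ lowers it by at least two. The series in (9) and (10) are therefore finite. Using $|r|\le 2\eta+\eta^2$, we see that (8) holds for every $\eta\ge0$ with an extra factor $(1+\eta)^{2N}$.

Take $\eta=|Y|+|c|+\sqrt v$. By (11), its norm in each $L^n$ is $O((b-a)^\gamma)$. By (3), we can take $M=C(e^{\lambda|x_a|^2}+e^{\lambda|x_b|^2})$, which is bounded in $L^{2+\varepsilon}$. The inequalities of Hölder and Minkowski give
$$\|\mathcal E_\Pi\|_{L^2}=O\big(|\Pi|^{(N+1)\gamma-1}+|\Pi|^\gamma\big).$$
Finally, $u\mapsto\Delta f(x_u)$ is pathwise continuous and bounded in $L^{2+\varepsilon}$, hence continuous in $L^2$. So the Riemann–Stieltjes sum in (12) converges in $L^2$.

**The truncation terms.** In the arXiv proofs of [HJT, Theorems 6.4 and 6.8], the change of summation indices drops the constraint $k\le N$. For example, when $d=N=1$, the Wick term is $f'(X)Y-cf''(X)$, while the resummed expression has the extra term $\frac12f''(X)(Y^2-v)$. Such terms do not affect the limit. They form the remainder in (9), which is controlled by (11).
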